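\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{The extent of the finite basis theorem for analytic $n$-gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the finite basis theorem for analytic strong $n$-gaps to a larger class, built from strong gaps by lexicographic products, and we list its minimal members for every $n$. We also show that, contrary to a published statement, the theorem does not extend to all analytic gaps. For each $n\geq 2$ there are continuum many pairwise incompatible minimal $F_\sigma$ $n$-gaps, and there is an $F_\sigma$ $n$-gap with no minimal gap below it.
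\end{abstract}

\maketitle

\section{Introduction}

Multiple gaps were defined by Avil\'es and Todorcevic in \cite{multiplegaps}. A family $\Gamma=\{\Gamma(i):i\in n\}$ of mutually orthogonal\footnote{See Section~\ref{sectionpreliminaries} for the terminology.} ideals on a countable set $N$ is an \emph{$n$-gap} if $N$ is not a union $\bigcup_{i\in n}z_i$ with each $z_i$ orthogonal to $\Gamma(i)$. The gap is \emph{strong} if there is no countable family $\mathcal C$ such that, for any choice of $x_i\in\Gamma(i)$, there are $c_i\in\mathcal C$ with $x_i\subset^\ast c_i$ and $\bigcap_i c_i$ finite. It is analytic, or $F_\sigma$, if its ideals are so as subsets of $2^N$. Any nonempty finite index set may replace $n$. A single ideal is a gap, and a strong one, exactly when it has an infinite member.

\begin{defn}\label{order}
Let $\Gamma$ and $\Gamma'$ be families of $n$ mutually orthogonal ideals on $N$ and $N'$. An \emph{embedding} of $\Gamma$ into $\Gamma'$ is an injection $\phi:N\To N'$ that takes members of $\Gamma(i)$ to members of $\Gamma'(i)$ for each $i$, and members of $\Gamma^\perp$ to members of $(\Gamma')^\perp$. We write $\Gamma\leq\Gamma'$ if there is one.
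\end{defn}

\begin{defn}
An analytic $n$-gap $\Gamma$ is \emph{minimal} if $\Gamma\leq\Delta$ for every analytic $n$-gap $\Delta\leq\Gamma$. Two $n$-gaps are \emph{incompatible} if no $n$-gap, analytic or not, lies below both.
\end{defn}

By the main theorem of \cite{stronggaps}, the analytic strong $n$-gaps have a finite basis: there are finitely many of them such that every other one lies above one of these. We study how far the hypothesis of being strong can be relaxed. Our first result allows the ideals to be distributed among several strong gaps, placed one inside the points of another. The definition is by recursion on the number of ideals.

\begin{defn}\label{layered}
A finite family $\{\Gamma(i):i\in C\}$ of mutually orthogonal ideals on a nonempty set is \emph{layered} if $C=\emptyset$, or if there are a nonempty $B\subset C$, an analytic strong gap $\{\Lambda(i):i\in B\}$ on $\omega$ and pairwise disjoint nonempty sets $a_0,a_1,\ldots$ such that
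\begin{enumerate}
\item $\{\Gamma(i)|_{a_k}:i\in C\setminus B\}$ is layered for every $k$;
\item if $x\in\Lambda(i)$ is infinite and $p_k\in a_k$ for $k\in x$, then $\{p_k:k\in x\}$ is not orthogonal to $\Gamma(i)$.
\end{enumerate}
\end{defn}

Analytic strong gaps are layered: take $B=C$ and let the $a_k$ be singletons. The simplest layered gap that is not strong consists of the ideal generated by the columns of $\omega\times\omega$ and its orthogonal.

\begin{thm}\label{positive}
For every $n\geq2$ there is a finite list of pairwise incomparable minimal analytic $n$-gaps such that an analytic $n$-gap is layered if and only if it lies above a member of the list.
\end{thm}

The list is given for all $n$ in Theorem~\ref{thetypes}. Its members are minimal among all analytic gaps, whereas minimality in \cite{stronggaps} is relative to the strong ones. We also get a finite basis for each fixed distribution of the ideals into layers (Corollary~\ref{basis}), and the case of one layer is the theorem of \cite{stronggaps}.

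One would like to remove the hypothesis altogether. Our second result says that this is impossible in every dimension.

\begin{thm}\label{negative}
Let $n\geq 2$.
\begin{enumerate}
\item There are continuum many pairwise incompatible minimal analytic $n$-gaps, all of them $F_\sigma$.
\item There is an $F_\sigma$ $n$-gap with no minimal analytic $n$-gap below it.
\end{enumerate}
\end{thm}

Theorem~\ref{negative} contradicts the main theorem of \cite{IHES} (see also \cite[Theorems 2.6 and 2.7]{survey}), which asserts that the class of all analytic $n$-gaps has a finite basis. It also shows that the lists of minimal $2$-gaps in \cite{types} and of minimal $3$-gaps in \cite{basisproblem} are incomplete. The proof in \cite{IHES} rests on a partition theorem for the record structure of the $n$-adic tree, and in Section~\ref{sectionremarks} we give a coloring of pairs that cannot be made homogeneous for that structure. The absence of a finite basis is already contained in Proposition~\ref{incompatible}. Its proof is elementary and does not depend on Sections~\ref{sectionbasis} and~\ref{sectiontypes}.

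Theorem~\ref{positive} follows the scheme of \cite{stronggaps}, which combines the dichotomy of \cite{Todorcevicgap,multiplegaps} with Milliken's theorem for trees. The invariant behind Theorem~\ref{negative} is the oscillation of two sets of integers. That oscillation survives the passage to large subsets is a well known phenomenon, for which see Todorcevic \cite{partitionproblems} and Baumgartner's coloring of the rationals \cite{Baumgartner}. What we add is a family of gaps for which it is preserved by all embeddings.

\section{Preliminaries}\label{sectionpreliminaries}

\textbf{Ideals}. Throughout, $n=\{0,\ldots,n-1\}$ and $n\geq2$. Ideals contain all finite sets, and $a\subset^\ast b$ means that $a\setminus b$ is finite. A set $a$ is orthogonal to an ideal $I$, written $a\perp I$, if no infinite subset of $a$ belongs to $I$. Two ideals are orthogonal if they share no infinite set. The family $\Gamma^\perp$ consists of the sets orthogonal to every $\Gamma(i)$, and $I|_a=I\cap\mathcal P(a)$. Some ideals form a gap \emph{on $a$} if their restrictions to $a$ form a gap. A nonempty subfamily of a gap is a gap.

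If $\phi$ embeds $\Gamma$ into $\Gamma'$, then for all $x$ and $i$,
\begin{equation}\label{perp}
x\perp\Gamma(i)\iff\phi(x)\perp\Gamma'(i).
\end{equation}
The implication from right to left is clear. Conversely, let $y\subset x$ be infinite with $\phi(y)\in\Gamma'(i)$. Then $y\notin\Gamma^\perp$, so $y$ has an infinite subset in some $\Gamma(j)$, and $j=i$ by orthogonality. Thus Definition~\ref{order}, taken from \cite{stronggaps}, agrees with \cite[Definition 2.2]{survey}. In \cite{survey,IHES} gaps may consist of hereditary families instead of ideals. This makes no difference to the absence of a finite basis: if such families embed into a gap of ideals, so do the ideals they generate.\\

\textbf{A derivation}. The next lemma abstracts the Cantor--Bendixson argument in the proof of \cite[Theorem 6]{multiplegaps}.

\begin{lem}\label{derivation}
Let $\to_p$, $p\in P$, be binary relations on a set $D$. One of the following holds.
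\begin{enumerate}
\item There is a nonempty $E\subset D$ such that for all $d\in E$ and $p\in P$ there is $e\in E$ with $d\to_p e$.
\item There is a map $d\mapsto p(d)$ from $D$ to $P$ such that no infinite sequence satisfies $d_j\to_{p(d_j)}d_{j+1}$ for all $j$.
\end{enumerate}
\end{lem}

Proof: Suppose that (1) fails. We remove the points of $D$ one at a time, by transfinite recursion. As long as some points remain, there are a remaining $d$ and some $p(d)$ such that $d\to_{p(d)}e$ holds for no remaining $e$, and we remove $d$. In the end, $d\to_{p(d)}e$ implies that $e$ was removed before $d$. This gives (2).$\qed$\\

\textbf{Words and combs}. For a finite alphabet $\Sigma$, the tree $\Sigma^{<\omega}$ of finite words is ordered by the initial segment relation $\leq$. We write $|w|$ for length, $w\wedge w'$ for the longest common initial segment and $ww'$ for concatenation. Positions are counted from $0$. A \emph{$u$-chain} is a set $\{w^0,w^1,\ldots\}$ with $w^ku\leq w^{k+1}$. For distinct letters $u,v$, a \emph{$(u,v)$-comb} is a set $\{x^0,x^1,\ldots\}$ for which there is a $u$-chain, its \emph{spine}, with $w^kv\leq x^k$ and $|x^k|<|w^{k+1}|$. Since $w^k=x^k\wedge x^{k+1}$, a comb determines its \emph{kind} $(u,v)$. Infinite subsets of a comb are combs of the same kind. Every infinite antichain contains a comb \cite[Lemma 7]{stronggaps}.

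\begin{thm}[{\cite[Theorems 6 and 7]{multiplegaps}}]\label{dichotomy}
Let $B$ be finite and nonempty. The ideals generated by the $i$-chains of $B^{<\omega}$, $i\in B$, form an analytic strong gap. For every analytic strong gap $\{\Lambda(i):i\in B\}$ on $\omega$ there is an injection $B^{<\omega}\To\omega$ that takes $i$-chains into $\Lambda(i)$ for each $i$.
\end{thm}

\textbf{Ramsey theorems}. A map $e:\Sigma^{<\omega}\To\Sigma^{<\omega}$ is a \emph{level map} if $e(w)a\leq e(wa)$ for all $w$ and $a$, and $|e(w)|$ depends only on $|w|$. The ranges of these maps are the strong subtrees.

Let $Q$ be the set of nonempty finite subsets of $\omega$, and let $s<t$ mean $\max s<\min t$. A \emph{block sequence} is a sequence $F=(F_0<F_1<\cdots)$ in $Q$. We put $F[s]=\bigcup_{j\in s}F_j$. The \emph{block subsequences} of $F$ are the sequences $F\circ G=(F[G_0],F[G_1],\ldots)$, where $G$ is a block sequence.

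\begin{thm}[Milliken \cite{Millikentrees,Millikensums}, see {\cite[Chapters 5 and 6]{Ramsey}}]\label{Milliken}
\mbox{}
\begin{enumerate}
\item For every finite Souslin-measurable coloring of the level maps there is a level map $e_0$ such that all maps $e_0\circ e$, with $e$ a level map, have the same color.
\item If $\mathcal X$ is an analytic set of block sequences, then every block sequence has a block subsequence $F$ such that $\mathcal X$ contains either all or none of the block subsequences of $F$.
\end{enumerate}
\end{thm}

\section{A finite basis for layered gaps}\label{sectionbasis}

A \emph{frame} is a sequence $\bA=(A_1,\ldots,A_r)$ of disjoint nonempty finite sets, its \emph{layers}. We put $A=\bigcup_jA_j$, $\bA^-=(A_2,\ldots,A_r)$ and $\Sigma=A\cup\{*\}$, where $*$ is a new letter. Let
$$T_\bA=\{x_1*x_2*\cdots x_r*{}\ :\ x_j\in A_j^{<\omega}\}\subset\Sigma^{<\omega}.$$
For $r=0$ this set consists of the empty word. For $x\in T_\bA$, let $x(j)$ be the part of $x$ that precedes its $j$-th star.

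The set $T_\bA$ is an antichain, so each of its infinite subsets contains a comb. If a $(u,v)$-comb lies in $T_\bA$, then $u\neq*$ because the number of stars is bounded. If $u\in A_j$, then each word of the spine has $j-1$ stars. Hence the kinds that occur in $T_\bA$ are
$$K_\bA=\{(u,v):u\in A_j,\ v\in A_j\cup\{*\},\ u\neq v,\ 1\leq j\leq r\}.$$
An injection $T_\bA\To T_\bA$ is \emph{faithful} if it takes every comb to a comb of the same kind.

\begin{lem}\label{framed}
A family $\{\Gamma(i):i\in C\}$ on $N$ is layered if and only if there are a frame $\bA$ with $A=C$ and an injection $\phi:T_\bA\To N$ such that $\phi(X)\not\perp\Gamma(i)$ for every $i\in C$ and every $(i,*)$-comb $X$.
\end{lem}

We then say that the family is layered \emph{along $\bA$}.\\

Proof: We use induction on $|C|$, the case $C=\emptyset$ being trivial. Given $B$, $\Lambda$ and $(a_k)$ as in Definition~\ref{layered}, let $\theta:B^{<\omega}\To\omega$ be provided by Theorem~\ref{dichotomy}. For each $w\in B^{<\omega}$, the inductive hypothesis gives a frame with union $C\setminus B$ and an injection $\phi_w$ into $a_{\theta(w)}$. There are finitely many such frames, so one of them occurs densely above some node. After passing to a copy of $B^{<\omega}$ that preserves $i$-chains, we may assume that it occurs for all $w$. Put $B$ in front of this frame and let $\phi(w*y)=\phi_w(y)$.

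Conversely, take $B=A_1$, the sets $a_w=\{\phi(w*y):y\in T_{\bA^-}\}$ for $w\in A_1^{<\omega}$, and the ideals $\Lambda(i)$ generated by $i$-chains. Condition (2) holds because any set $\{w^k*y^k:k<\omega\}$, where $\{w^k\}$ is an $i$-chain, contains an $(i,*)$-comb.$\qed$\\

We define \emph{large} subsets of $T_\bA$ by recursion on $r$. For $r=0$, large means nonempty. For $r>0$, a set $a$ is large if there is a nonempty $E\subset A_1^{<\omega}$ such that, for each $w\in E$, the fiber $a_w=\{y:w*y\in a\}$ is large in $T_{\bA^-}$ and every word $wu$ with $u\in A_1$ has an extension in $E$.

\begin{lem}\label{large}
\mbox{}
\begin{enumerate}
\item If $T_\bA$ is covered by finitely many of its subsets, one of them is large.
\item A set that is not large is a union $\bigcup_{u\in A}z_u$, where $z_u$ contains no $(u,*)$-comb.
\item A large set contains the range of a faithful map, and hence combs of all kinds in $K_\bA$.
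\end{enumerate}
\end{lem}

Proof: Everything is trivial for $r=0$, and we prove (1) and (2) by induction. In (1), at each $w\in A_1^{<\omega}$ one of the sets has a large fiber. One and the same set does so densely above some node, and that set is large.

For (2), apply Lemma~\ref{derivation} to $D=\{w:a_w\text{ is large}\}$, where $w\to_uw'$ means $wu\leq w'$. The first alternative would make $a$ large, so we get $p:D\To A_1$ as in the second. For $u\in A_1$ let $z_u=\{w*y\in a:w\in D,\ p(w)=u\}$. Decompose each fiber $a_w$, $w\notin D$, by the inductive hypothesis. For $u\notin A_1$ let $z_u$ collect the $u$-th pieces of these fibers. This works because, for such $u$, every $(u,*)$-comb lies in a single fiber.

For (3), whenever $y$ is empty or ends in a star, has fewer than $r$ stars, and the iterated fiber $\{y':yy'\in a\}$ is large, fix a witness $E_y$. We define $g(w)$ for the proper initial segments $w$ of words of $T_\bA$, in order of length. Each value will have as many stars as $w$, will be of the form $yz$ with $z\in E_y$, and will be longer than all previous values. Start with $g(\emptyset)\in E_\emptyset$. Suppose that $w$ has $j-1$ stars and $g(w)=yz$. For $u\in A_j$ let $g(wu)=yz'$, where $zu\leq z'\in E_y$. If $j<r$, let $g(w*)=yz*z'$, where $z'\in E_{yz*}$.

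When this is finished, put $g(w*)=g(w)*{}\in a$ for each $w*{}\in T_\bA$. This map is injective, and $wb\leq w'$ implies $g(w)b\leq g(w')$ for every letter $b$. If $w*{}\in T_\bA$ is shorter than a spine word $w'$, then some initial segment of $w'$ has length strictly between $|w|$ and $|w'|$, so $|g(w)|+1<|g(w')|$. Hence $g$ is faithful on $T_\bA$.$\qed$\\

The padding used in the next proof is adapted from \cite[Theorem 4]{stronggaps}.

\begin{lem}\label{Ramseyframe}
Let $(u,v)\in K_\bA$ and let $\chi$ be a finite Souslin-measurable coloring of the subsets of $T_\bA$. There is a faithful $g$ such that $\chi(g(X))$ is the same for all $(u,v)$-combs $X\subset T_\bA$.
\end{lem}

Proof: Fix an injection $\lambda:\Sigma^{<\omega}\To\omega$ that gives smaller values to shorter words. Let $\eta(w)$ be the word of length $\lambda(w)$ that has the letter $b$ at position $\lambda(z)$ whenever $zb\leq w$, and has $*$ elsewhere. Then $wb\leq w'$ implies $\eta(w)b\leq\eta(w')$.

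Let $u\in A_j$ and let $X=\{x^k\}$ be a $(u,v)$-comb with spine $\{w^k\}$. Let $y_0,y_1,\ldots$ be the list
$$x^0(1),\ldots,x^0(j-1),\quad w^0,x^0(j),\ldots,x^0(r),\quad w^1,x^1(j),\ldots,x^1(r),\quad\ldots$$
If $v=*$, then $w^k=x^k(j)$ and this word is listed only once. The list is closed under meets and its lengths strictly increase. Each $x^k(l)$ occurs in it as $y_{q(k,l)}$. Neither the indices $q(k,l)$ nor the relations $y_pb\leq y_q$ depend on $X$.

Let $P_q$ be the word of length $q$ whose letter at position $p$ is the letter of $\eta(y_q)$ at position $\lambda(y_p)$. This letter is $b$ if $y_pb\leq y_q$, and it is $*$ if $y_p\not\leq y_q$. So $P_q$ does not depend on $X$ either.\\

Claim: There is a level map $e_X$ with $e_X(P_q)=\eta(y_q)$ for all $q$.\\

Proof of the claim: If $|z|=p$ and $z\leq P_q$, let $e_X(z)$ be the initial segment of $\eta(y_q)$ of length $\lambda(y_p)$. To see that this is well defined, suppose that also $z\leq P_{q'}$, and let $y_o=y_q\wedge y_{q'}$. If $o<p$, then $P_q$ and $P_{q'}$ would differ at position $o$. So $p\leq o$, and both $\eta(y_q)$ and $\eta(y_{q'})$ extend $\eta(y_o)$. The definition of $P_q$ gives $e_X(z)b\leq e_X(zb)$ when $zb\leq P_q$. For the other words $zb$, let $e_X(zb)$ be any extension of $e_X(z)b$ of length $\lambda(y_{|zb|})$. This proves the claim.\\

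Fix retractions $\pi_l:\Sigma\To A_l$, acting on words letter by letter. For a level map $e$ let
$$Z(e)=\{\pi_1e(P_{q(k,1)})*\cdots\pi_re(P_{q(k,r)})*{}\ :\ k<\omega\}\subset T_\bA.$$
The map $Z$ is Borel, so Theorem~\ref{Milliken}(1) gives $e_0$ such that $\chi(Z(e_0\circ e))$ does not depend on $e$. After composing $e_0$ with a further level map, we may assume that the lengths $L_0<L_1<\cdots$ of its values satisfy $L_{p+1}>r(L_p+1)$. Put $h=e_0\circ\eta$ and
$$g(x)=\pi_1h(x(1))*\cdots\pi_rh(x(r))*{}.$$
Then $g(X)=Z(e_0\circ e_X)$ for every $(u,v)$-comb $X$, so the color is constant.

It remains to see that $g$ is faithful. It is injective because $|h(x(r))|$ determines $x$. Take a comb $\{x^k\}$ of any kind $(u',v')$, with $u'\in A_l$ and spine $\{w^k\}$. Its image is a $(u',v')$-comb with spine
$$\pi_1h(x^0(1))*\cdots\pi_{l-1}h(x^0(l-1))*\pi_lh(w^k),$$
where the condition on lengths follows from the growth of the $L_p$.$\qed$

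\begin{defn}
For $f:K_\bA\To n\cup\{\infty\}$ and $i\in n$, let $\Gamma_f(i)$ be the ideal on $T_\bA$ generated by the combs whose kind has value $i$ under $f$.
\end{defn}

These ideals are analytic and mutually orthogonal. By Lemma~\ref{large}(1) and (3), those with index in the range of $f$ form a gap.

\begin{thm}\label{canonical}
Let $\Gamma$ consist of $n$ mutually orthogonal analytic ideals on $N$, and let $\phi:T_\bA\To N$ be injective. There are a faithful $g$ and a function $f:K_\bA\To n\cup\{\infty\}$ such that $\phi\circ g$ embeds $\Gamma_f$ into $\Gamma$.
\end{thm}

Proof: Give $X\subset T_\bA$ the color $i$ if $\phi(X)$ is an infinite member of $\Gamma(i)$, and the color $\infty$ if there is no such $i$. Apply Lemma~\ref{Ramseyframe} to each kind in turn and compose the resulting maps. We get a faithful $g$ such that $g(X)$ has a fixed color $f(u,v)$ for all $(u,v)$-combs $X$. Then $\phi\circ g$ takes $\Gamma_f(i)$ into $\Gamma(i)$. If $\phi(g(x))\notin\Gamma^\perp$, then $x$ contains a comb whose image belongs to some $\Gamma(i)$. This comb belongs to $\Gamma_f(i)$, so $x\notin\Gamma_f^\perp$.$\qed$

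\begin{cor}\label{basis}
Let $\bA$ be a frame with $A=n$. The finitely many gaps $\Gamma_f$ with $f(i,*)=i$ for all $i\in n$ form a basis for the analytic $n$-gaps layered along $\bA$.
\end{cor}

Proof: Apply Theorem~\ref{canonical} to the map of Lemma~\ref{framed} and use \eqref{perp}.$\qed$

\section{Types}\label{sectiontypes}

We call $f(u,v)$ a \emph{mixed value} of $f$ if $v\neq*$.

\begin{defn}
A \emph{layered $n$-type} is a frame $\bA$ with $A\subset n$, together with a function $f:K_\bA\To n\cup\{\infty\}$, such that
\begin{enumerate}
\item $f(u,*)=u$ for every $u\in A$;
\item the mixed values of $f$ other than $\infty$ are exactly the elements of $n\setminus A$.
\end{enumerate}
\end{defn}

By Lemma~\ref{framed}, any gap above a layered gap is layered. So Theorem~\ref{positive} follows from the next result.

\begin{thm}\label{thetypes}
If $f$ is a layered $n$-type, then $\Gamma_f$ is a layered minimal analytic $n$-gap. Every analytic layered $n$-gap lies above one of these gaps, and different types give incomparable gaps.
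\end{thm}

Proof: We use two operations, each of which turns an arbitrary $f:K_\bA\To n\cup\{\infty\}$ into some $f'$ with $\Gamma_{f'}\leq\Gamma_f$.
\begin{itemize}
\item \emph{Deletion}. Remove a letter, and also its layer if this becomes empty, and restrict $f$. The embedding is the inclusion, with the missing star restored if a layer was removed.
\item \emph{Insertion}. Given distinct $u,v\in A_j$, insert a new layer $\{z\}$ just before $A_j$ and extend $f$ by $f'(z,*)=f(u,v)$. The embedding replaces the segment $z\cdots z*$ by the segment $u\cdots uv$ of the same length.
\end{itemize}
In both cases the image of a comb is the union of at most two combs (its even and odd terms) that have the same value as the original one. Since every infinite set contains a comb, these maps are embeddings.

If $f$ is a type, its range covers $n$, so $\Gamma_f$ is an $n$-gap. One insertion for each $i\in n\setminus A$, with the new letter called $i$, shows through Lemma~\ref{framed} that $\Gamma_f$ is layered. For $i\in A$ the ideal $\Gamma_f(i)$ is generated by the $(i,*)$-combs alone. So Lemma~\ref{large}(2) gives:
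\begin{equation}\label{gaplarge}
\text{if }\{\Gamma_f(i):i\in A\}\text{ is a gap on }a,\text{ then }a\text{ is large.}
\end{equation}

Claim 1: Every analytic layered $n$-gap lies above the gap of some type.\\

Proof of Claim 1: By Corollary~\ref{basis} we may start from $\Gamma_f$, where the range of $f$ covers $n$. If $i\in n$ is a mixed value, insert a layer $\{z_i\}$ with value $i$. Otherwise choose a letter $z_i$ with $f(z_i,*)=i$. Delete all letters other than the $z_i$. Then delete each $z_i$ such that $i$ is still a mixed value. These letters are alone in their layers, so this last step loses no mixed value. Renaming each surviving $z_i$ as $i$, we get a type.\\

Claim 2: If $f$ is a type, then $\Gamma_f$ is minimal.\\

Proof of Claim 2: Let $\phi$ embed an analytic $n$-gap $\Delta$ into $\Gamma_f$. By \eqref{perp} and \eqref{gaplarge} the range of $\phi$ is large, so it contains the range of a faithful $g$. Theorem~\ref{canonical} gives a faithful $g'$ such that $\phi^{-1}gg'$ embeds some $\Gamma_{f'}$ into $\Delta$. Then the faithful map $gg'$ embeds $\Gamma_{f'}$ into $\Gamma_f$, and \eqref{perp} forces $f'=f$.\\

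Claim 3: If $(\bA,f)$ and $(\bA',f')$ are types and $\Gamma_f\leq\Gamma_{f'}$, then $\bA=\bA'$.\\

Proof of Claim 3: By Claim 2 we also have $\Gamma_{f'}\leq\Gamma_f$. It is therefore enough to recover the frame from properties that pass either upwards or downwards along $\leq$.

First, $i\in A$ if and only if there is a set $a\perp\Gamma_f(i)$ on which the other $n-1$ ideals form a gap. This property passes upwards. If $i\notin A$, such a set would be large by \eqref{gaplarge}, and so would contain combs of all kinds, which is absurd. If $i\in A$, make one insertion for each element of $n\setminus A$ and then delete $i$. The new function omits the value $i$ and takes all other values in $n$. The range of the resulting embedding is the required set.

Second, let $i\in A_j$ and $k\in A_l$ be distinct. Then $l<j$ if and only if there are sets $z_0\subset z_1\subset\cdots$, all orthogonal to $\Gamma_f(k)$, such that each member of $\Gamma_f(i)$ is contained in some $z_p$. This property passes downwards. If $l<j$, take $z_p=\{x:|x(l)|\leq p\}$. Suppose that $l\geq j$ and that such sets exist. If $w$ is an initial segment of a word of $T_\bA$ and has $j-1$ stars, then its extensions include a $(k,*)$-comb, so they do not all lie in one $z_p$. We can thus choose $x^p\notin z_p$ so that $x^{p+1}$ extends the word $x^p(j)$ followed by $|x^p|+1$ letters $i$. Then $\{x^p\}$ is an $(i,*)$-comb contained in no $z_p$, a contradiction.\\

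Claim 4: Under the same assumptions, $f=f'$.\\

Proof of Claim 4: Let $\phi$ be the embedding and let $u,v\in A_j$ be distinct. For $p\in\{u,v\}$ and $x,y\in T_\bA$, write $x\to_py$ if $x(j)p\leq y$ and $\phi(x)(j)p\leq\phi(y)$. Every $(p,*)$-comb has an infinite subset whose image is again a $(p,*)$-comb, and so it contains an infinite $\to_p$-path. By Lemma~\ref{large}(1) and (3), the second alternative of Lemma~\ref{derivation} is impossible. The first one yields $y^0\to_uy^1\to_u\cdots$ and points $x^k$ with $y^k\to_vx^k$. For a sufficiently sparse infinite $X\subset\{x^k:k<\omega\}$, both $X$ and $\phi(X)$ are $(u,v)$-combs. Hence $f(u,v)=f'(u,v)$ by \eqref{perp}.$\qed$

\section{Oscillation as an invariant}\label{sectionoscillation}

Let $\Omega=\{(s,m):s\in Q,\ \max s<m<\omega\}$. The \emph{column} $\Omega_s$ is the set of points with first coordinate $s$, and $m$ is the \emph{height} of $(s,m)$.

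\begin{defn}
A set $\{(s_j,m_j):j<\omega\}\subset\Omega$ is a \emph{ladder}, with \emph{roots} $\rho_j\in Q$ and \emph{oscillations} $k_j\geq1$, if for each $j$, writing $k=k_j$, there are $U_1,V_1,\ldots,U_k,V_k\in Q$ such that
\begin{equation}\label{rung}
\begin{gathered}
\rho_j<U_1<V_1<U_2<\cdots<V_{k-1}<U_k<\{m_j\}<V_k,\\
s_j=\rho_j\cup U_1\cup\cdots\cup U_k,\qquad\rho_{j+1}=\rho_j\cup V_1\cup\cdots\cup V_k.
\end{gathered}
\end{equation}
Given $\kappa:Q\To\{1,2,\ldots\}$, it is a \emph{$\kappa$-ladder} if $k_j=\kappa(\rho_j)$ for all $j$. We identify an integer with the corresponding constant function.
\end{defn}

For $l>j$ the set $s_l$ end-extends $\rho_{j+1}$. Hence $\rho_j=s_j\cap s_l$, and $k_j$ is the number of maximal intervals of $\omega\setminus s_l$ that meet $s_j$. So a ladder determines its roots and oscillations. Enlarging $V_k$ in \eqref{rung}, we see that an infinite subset of a ladder is a ladder, with the same root and oscillation at each of its points.

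\begin{defn}
Let $\cK$ be a nonempty countable set of functions $Q\To\{n,n+1,\ldots\}$. We define ideals on $\Omega$ as follows:
\begin{itemize}
\item $\Theta_\cK(0)$ is generated by the columns;
\item $\Theta_\cK(1)$ is generated by the $\kappa$-ladders with $\kappa\in\cK$;
\item $\Theta_\cK(i)$ is generated by the $i$-ladders, for $2\leq i<n$.
\end{itemize}
\end{defn}

These ideals are mutually orthogonal, by the preceding remarks and because a ladder meets each column at most once. Since $\rho_j=s_j\cap s_{j+1}$, condition \eqref{rung} involves only three consecutive points. So an infinite set is a $\kappa$-ladder as soon as each of its finite subsets lies in one. The subsets of $\kappa$-ladders therefore form a compact family, and all the ideals are $F_\sigma$.\\

We need to follow two embeddings at once. Let $\phi_0,\phi_1:N\To\Omega$ be injections. A \emph{state} is a quadruple $d=(s_d^0,t_d^0,s_d^1,t_d^1)\in Q^4$ such that the set
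$$N_d=\phi_0^{-1}(\Omega_{s_d^0})\cap\phi_1^{-1}(\Omega_{s_d^1})$$
is infinite. For $M<\omega$, write $t\sqsubset_Mt'$ if $t'=t\cup V$ for some $V\in Q$ with $t\cup\{M\}<V$. For states $d$ and $e$, put
$$d\to_Me\iff t_d^\epsilon\sqsubset_Ms_e^\epsilon\ \text{ and }\ t_d^\epsilon\sqsubset_Mt_e^\epsilon\ \text{ for }\epsilon=0,1.$$
A \emph{kernel} for $(\phi_0,\phi_1)$ is a nonempty set $E$ of states such that for all $d\in E$ and $M<\omega$ there is $e\in E$ with $d\to_Me$. We put $N_E=\bigcup_{d\in E}N_d$.

If $d\to_Me\to_{M'}e'$, then $d\to_Me'$. Consequently, for $d$ in a kernel $E$, the set $E(d,M)=\{e\in E:d\to_Me\}$ is again a kernel. It follows that if a kernel is split into finitely many pieces, then one of them contains a kernel. Indeed, if a nonempty piece is not a kernel, it is disjoint from some $E(d,M)$, and we can use induction on the number of pieces.

\begin{lem}\label{kernelexists}
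Let $\phi_\epsilon$ embed $\Delta$ into $\Theta_{\cK_\epsilon}$ for $\epsilon=0,1$. If $\Delta(0)$ and $\Delta(1)$ form a gap, then there is a kernel for $(\phi_0,\phi_1)$.
\end{lem}

Proof: Suppose not. Lemma~\ref{derivation} assigns an integer $M(d)$ to each state so that no infinite sequence satisfies $d_j\to_{M(d_j)}d_{j+1}$ for all $j$. For $s^0,s^1\in Q$, let $M(s^0,s^1)$ bound $M(d)$ over the finitely many states $d=(s^0,t^0,s^1,t^1)$ with $\max t^0<\max s^0$ and $\max t^1<\max s^1$.

The sets $\phi_0^{-1}(\Omega_{s^0})\cap\phi_1^{-1}(\Omega_{s^1})$, which we call cells, partition $N$. Let $b$ consist of the points $x$ that lie in an infinite cell and for which the heights of both $\phi_0(x)$ and $\phi_1(x)$ exceed the number $M(s^0,s^1)$ of that cell. The set $N\setminus b$ is finite in every cell. Each member of $\Delta(0)$ is covered by finitely many cells, so $N\setminus b\perp\Delta(0)$. Therefore $b$ contains an infinite member of $\Delta(1)$.

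Shrinking this set, we obtain $x_0,x_1,\ldots\in b$ such that, for both $\epsilon$, the points $\phi_\epsilon(x_j)=(s_j^\epsilon,m_j^\epsilon)$ form a ladder in this enumeration. In the notation of \eqref{rung} for the $\epsilon$-th ladder, put
$$t_j^\epsilon=\rho_j\cup V_1\cup\cdots\cup V_{k-1}.$$
Then $d_j=(s_j^0,t_j^0,s_j^1,t_j^1)$ is a state and $\max t_j^\epsilon<\max s_j^\epsilon$, so $m_j^\epsilon>M(d_j)$. Both $s_{j+1}^\epsilon$ and $t_{j+1}^\epsilon$ have $\rho_{j+1}=t_j^\epsilon\cup V_k$ as an initial segment, and $\min V_k>m_j^\epsilon$. Thus $d_j\to_{M(d_j)}d_{j+1}$ for all $j$, a contradiction.$\qed$

\begin{lem}\label{realize}
Let $E$ be a kernel for $(\phi_0,\phi_1)$ and let $\kappa:Q\To\{1,2,\ldots\}$. There is $X\subset N_E$ such that $\phi_0(X)$ is a $\kappa$-ladder and $\phi_1(X)$ is a ladder with the same sequence of oscillations.
\end{lem}

Proof: We construct states $d_j\in E$ and points $x_j$, starting with any $d_0\in E$. Given $d_j$, let $k=\kappa(t_{d_j}^0)$ and $e_0=e'_0=d_j$. We choose
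$$e_1,\ e'_1,\ e_2,\ \ldots,\ e'_{k-1},\ e_k,\ x_j,\ e'_k$$
in this order. At each choice, $M$ exceeds all the integers that occur in the states and in the images of the points chosen so far. The states are taken in $E$ with $e_{l-1}\to_Me_l$ and $e'_{l-1}\to_Me'_l$. The point $x_j$ is taken in $N_{e_k}$, with the heights of both of its images above $M$. Finally, let $d_{j+1}=e'_k$.

For each $\epsilon$, condition \eqref{rung} holds at the point $\phi_\epsilon(x_j)$ with $\rho_j=t^\epsilon_{d_j}$ and
$$U_l=t^\epsilon_{e_l}\setminus t^\epsilon_{e_{l-1}}\ \ (l<k),\qquad U_k=s^\epsilon_{e_k}\setminus t^\epsilon_{e_{k-1}},\qquad V_l=t^\epsilon_{e'_l}\setminus t^\epsilon_{e'_{l-1}}\ \ (l\leq k).$$
So $X=\{x_j:j<\omega\}$ is as required.$\qed$

\begin{lem}\label{kernelgap}
If $\phi$ embeds $\Delta$ into $\Theta_\cK$ and $E$ is a kernel for $(\phi,\phi)$, then $\Delta$ is an $n$-gap on $N_E$. In particular, $\Theta_\cK$ is an $n$-gap.
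\end{lem}

Proof: Suppose that $N_E=\bigcup_{i\in n}z_i$ with $z_i\perp\Delta(i)$. By \eqref{perp}, $z_0\cap N_d$ is finite for each $d\in E$, so $z_i\cap N_d$ is infinite for some $i\geq1$. After shrinking the kernel, the same $i$ works for all $d$. Then $E$ is a kernel for $(\phi|_{z_i},\phi|_{z_i})$. By Lemma~\ref{realize}, $\phi(z_i)$ contains a ladder from $\Theta_\cK(i)$, contrary to \eqref{perp}. For the last statement, the states $(s,s,s,s)$, $s\in Q$, form a kernel for the identity of $\Omega$.$\qed$

\begin{prop}\label{incompatible}
If $Z$ and $Z'$ are different nonempty subsets of $\{n,n+1,\ldots\}$, then the $F_\sigma$ $n$-gaps $\Theta_Z$ and $\Theta_{Z'}$ are incompatible. Hence the analytic $n$-gaps have no basis of size less than the continuum.
\end{prop}

Proof: Let $\phi_0$ and $\phi_1$ embed an $n$-gap $\Delta$ into $\Theta_Z$ and $\Theta_{Z'}$ respectively, and let $k\geq n$. By Lemmas~\ref{kernelexists} and~\ref{realize}, there is $X$ such that both $\phi_0(X)$ and $\phi_1(X)$ are $k$-ladders. By \eqref{perp},
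$$k\in Z\iff X\not\perp\Delta(1)\iff k\in Z'.$$
So $Z=Z'$.$\qed$

\section{The proof of Theorem \ref{negative}}

We begin with part (2). A minimal gap embeds into each of its restrictions that is a gap, so it is enough to prove the following.

\begin{prop}
Let $\kappa:Q\To\{n,n+1,\ldots\}$ be injective. Every $n$-gap $\Delta\leq\Theta_{\{\kappa\}}$ has two restrictions that are incompatible $n$-gaps.
\end{prop}

Proof: Let $\phi$ be the embedding and let $E$ be a kernel for $(\phi,\phi)$. Choose states $d\to_0e$ and $d\to_Me'$ in $E$, where $M>\max t_e^0$. The sets $t=t^0_e$ and $t'=t^0_{e'}$ have no common end-extension. By Lemma~\ref{kernelgap}, $\Delta$ is an $n$-gap on $a=N_{E(e,0)}$ and on $a'=N_{E(e',0)}$. The first coordinates of the points of $\phi(a)$ end-extend $t$, and those of $\phi(a')$ end-extend $t'$.

Suppose that some $n$-gap embeds into both $\Delta|_a$ and $\Delta|_{a'}$. Composing with $\phi$, we get two embeddings $\phi_0,\phi_1$ of it into $\Theta_{\{\kappa\}}$, with ranges inside $\phi(a)$ and $\phi(a')$. By Lemmas~\ref{kernelexists} and~\ref{realize}, there is $X$ such that each $\phi_\epsilon(X)$ is a ladder, with roots $\rho^\epsilon_j$ and oscillations $\kappa(\rho^0_j)$. Since $\phi_0(X)\in\Theta_{\{\kappa\}}(1)$, it follows from \eqref{perp} that $\phi_1(X)$ contains a $\kappa$-ladder. So for infinitely many $j$ we have $\kappa(\rho_j^1)=\kappa(\rho_j^0)$, that is, $\rho_j^1=\rho_j^0$. But for large $j$, the root $\rho_j^0$ end-extends $t$ and the root $\rho_j^1$ end-extends $t'$. This is a contradiction.$\qed$\\

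For part (1), by Proposition~\ref{incompatible}, it suffices to find a minimal restriction of each $\Theta_Z$.

Given a block sequence $F$, define $\iota_F:\Omega\To\Omega$ by $\iota_F(s,m)=(F[s],\min F_m)$. Then $\iota_F\iota_G=\iota_{F\circ G}$. Let $Y_k$ be the $k$-ladder in which $\rho_0$ and the sets $U_l$, $\{m_j\}$, $V_l$ of \eqref{rung}, listed in increasing order, are $\{0\},\{1\},\{2\},\ldots$. The $k$-ladders with first root $\rho$ are exactly the sets $\iota_G(Y_k)$ with $G_0=\rho$.

\begin{lem}\label{selfembedding}
Each $\iota_F$ embeds $\Theta_Z$ into itself.
\end{lem}

Proof: The map is injective and takes $k$-ladders to $k$-ladders. A set lies in a column if and only if its image does. It remains to check that if $\iota_F(X)$ is a $k$-ladder, then so is $X$. The roots of $\iota_F(X)$ are intersections of sets $F[s]$, so they are unions of blocks of $F$. Hence so are $\bigcup_lU_l$ and $\bigcup_lV_l$ in \eqref{rung}. Since blocks do not interlace, each $U_l$ and each $V_l$ is a union of blocks. Thus \eqref{rung} pulls back to $X$.$\qed$\\

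Make $\omega$ into a tree with root $0$, in which each $j>0$ has a parent $j^-<j$. We do this together with a partition $\omega=R\cup S\cup L$, where $0\in R$, in such a way that
\begin{itemize}
\item a node of $R$ has infinitely many children in $R$, infinitely many in $S$, and none in $L$;
\item a node of $S$ has infinitely many children, all of them in $L$;
\item a node of $L$ has no children.
\end{itemize}
Let $\hat\jmath\in Q$ consist of $j$ and its ancestors, and put
$$\Omega'=\{(\hat\jmath,l):j\in S,\ l^-=j\}.$$
The states $(\hat\jmath,\hat\imath,\hat\jmath,\hat\imath)$ with $j\in S$ and $i\in R$ form a kernel for the inclusion of $\Omega'$ into $\Omega$. So $\Theta_Z|_{\Omega'}$ is an $F_\sigma$ $n$-gap, by Lemma~\ref{kernelgap}. The next proposition shows that it is minimal, and this completes the proof of Theorem~\ref{negative}.

\begin{prop}
If $\Delta\leq\Theta_Z$ is an analytic $n$-gap, then $\Theta_Z|_{\Omega'}\leq\Delta$.
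\end{prop}

Proof: Let $\phi:N\To\Omega$ be the embedding and let $E$ be a kernel for $(\phi,\phi)$. We write $s_d,t_d$ for $s_d^0,t_d^0$. For each $d\in E$, use \eqref{perp} to fix an infinite $N'_d\subset N_d$ that belongs to $\Delta(0)$.

We construct states $d_u\in E$ for finite $u\subset\omega$, an injection $\psi:\Omega\To N$ and integers $M_0<M_1<\cdots$. Start with any $d_\emptyset\in E$ and $M_0=\max t_{d_\emptyset}$. Stage $m$ consists of the following finitely many choices:
\begin{itemize}
\item for each $u\in Q$ with $\max u=m$, a state $d_u$ with $d_{u\setminus\{m\}}\to_{M_m}d_u$;
\item for each $u\in Q$ with $\max u<m$, a new point $\psi(u,m)\in N'_{d_u}$ such that $\phi\psi(u,m)$ has height above $M_m$;
\item an integer $M_{m+1}$ above these heights and all the integers in these states.
\end{itemize}

Claim 1: For every block sequence $F$ there is a block sequence $F'$ such that $\phi\psi\iota_F=\iota_{F'}$ on $\Omega'$.\\

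Proof of Claim 1: For $j\in R\cup S$ put $d(j)=d_{F[\hat\jmath]}$. Define $F'_0=t_{d(0)}$ and
$$F'_j=t_{d(j)}\setminus t_{d(j^-)}\ \ (j\in R\setminus\{0\}),\qquad F'_j=s_{d(j)}\setminus t_{d(j^-)}\ \ (j\in S).$$
For $l\in L$ with parent $j$, let the only element of $F'_l$ be the height of $\phi\psi(F[\hat\jmath],\min F_l)$. For every $j>0$, the set $F'_j$ is a nonempty subset of the interval $(M_{\min F_j},M_{\max F_j+1}]$, while $\max F'_0\leq M_{\max F_0+1}$. So $F'$ is a block sequence. For $j\in S$ we have $F'[\hat\jmath]=s_{d(j)}$, and this is the first coordinate of $\phi\psi\iota_F(\hat\jmath,l)$. The claim follows.\\

By Claim 1, Lemma~\ref{selfembedding} and \eqref{perp}, for every $F$, every $x\subset\Omega'$ and every $i\in n$,
\begin{equation}\label{weak}
x\perp\Theta_Z(i)\iff\psi\iota_F(x)\perp\Delta(i).
\end{equation}
Moreover, $\psi\iota_F$ takes each column into some $N'_d\in\Delta(0)$. Let $Z^+=Z\cup\{2,\ldots,n-1\}$, and for $k\in Z^+$ let $i(k)$ be the index of the ideal of $\Theta_Z$ that contains the $k$-ladders. It remains to choose $F$ so that $\psi\iota_F(X)\in\Delta(i(k))$ for all $k\in Z^+$ and all $k$-ladders $X\subset\Omega'$.\\

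Claim 2: There is $F$ such that, for all $\rho\in Q$ and all $k\in Z^+$ with $k\leq\max\rho$, the statement $\psi\iota_F(X)\in\Delta(i(k))$ has the same truth value for all $k$-ladders $X$ with first root $\rho$.\\

Proof of Claim 2: Start with $F_0=\{0\}$ and $H=(\{1\},\{2\},\ldots)$. Suppose that we have $F_0,\ldots,F_l$ and a block sequence $H$ above $F_l$. There are finitely many pairs $(\rho,k)$ as in the claim with $\max\rho=l$. For each of them consider the analytic set of block sequences $G$ above $F_l$ such that
$$\psi\iota_{(F[\rho],G_0,G_1,\ldots)}(Y_k)\in\Delta(i(k)).$$
By Theorem~\ref{Milliken}(2), some block subsequence $H'$ of $H$ is homogeneous for all these sets. Let $F_{l+1}=H'_0$ and continue with $(H'_1,H'_2,\ldots)$ in place of $H$. In the end $(F_{l+1},F_{l+2},\ldots)$ is a block subsequence of $H'$, which proves the claim.\\

Fix this $F$, and let $X\subset\Omega'$ be a $k$-ladder with $k\in Z^+$. After discarding finitely many points, its first root $\rho$ satisfies $\max\rho\geq k$. By \eqref{weak} there is an infinite $X'\subset X$ with $\psi\iota_F(X')\in\Delta(i(k))$, and we may add to $X'$ the first point of $X$. Now $X$ and $X'$ are $k$-ladders with the same first root. So $\psi\iota_F(X)\in\Delta(i(k))$ by Claim 2.$\qed$

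\section{Remarks}\label{sectionremarks}

The argument of \cite{IHES} makes colorings constant on classes of \emph{record-equivalence}, a notion described in \cite[Section 4]{survey}. This equivalence respects meets, first moves, the order $\prec$ by length and then lexicographically, and the places along a branch where a letter larger than all the preceding ones appears. Homogeneity fails for it already on pairs.

Indeed, the pairs $\{00,100\}$ and $\{00,101\}$ of $2^{<\omega}$ are record-equivalent. Color a pair $x\prec y$ according to whether $y$ has the letter $1$ at some position $\geq|x|$. Let $g$ be a record-equivalence of $2^{<\omega}$ onto a subset of itself. Then $g(100)$ is $g(1)$ followed by zeros, $g(10)1\leq g(101)$, and $|g(1)|\leq|g(00)|\leq|g(10)|$. So the images of the two pairs have different colors. The difficulty does not affect \cite{stronggaps}, where only first moves have to be preserved.\\

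The gaps $\Theta_\cK$ miss being strong by a single countably generated ideal.

\begin{prop}
The ideals $\Theta_\cK(1),\ldots,\Theta_\cK(n-1)$ form a strong gap.
\end{prop}

Proof: Fix $\kappa\in\cK$. Given $\rho\in Q$, let $q=\max\rho$, $k_1=\kappa(\rho)$, and $k_i=i$ for $2\leq i<n$. Put
\begin{align*}
x(\rho)&=\bigl(\rho\cup\{q+2l-1:1\leq l\leq k_1\},\ q+2k_1\bigr),\\
\rho^i&=\rho\cup\{q+2l:1\leq l<k_i\}\cup\{q+2k_1+1\}.
\end{align*}
For words $w$ in the letters $1,\ldots,n-1$ define $\rho_\emptyset=\{0\}$ and $\rho_{wi}=(\rho_w)^i$. The map $w\mapsto x(\rho_w)$ is injective. It takes $1$-chains to $\kappa$-ladders and, for $i\geq2$, $i$-chains to $i$-ladders. A countable separating family would pull back to one for the chains, contrary to Theorem~\ref{dichotomy}.$\qed$\\

We do not claim that the layered gaps form the largest natural class with a finite basis, and we have no description of all minimal analytic gaps that are not layered.

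\section{Layered gaps for $n=2,3$}

There are three layered $2$-types. The frame $(\{0,1\})$ gives the strong gap of $0$-chains and $1$-chains. The frames $(\{0\},\{1\})$ and $(\{1\},\{0\})$ give the columns and the sparse transversals of $\omega\times\omega$, in either order.

There are $22$ layered $3$-types. If $A=3$, all mixed values are $\infty$, and we get one type for each of the $13$ ordered partitions of $3$. Otherwise the frame is a single layer $\{u,v\}$, and at least one of $f(u,v)$ and $f(v,u)$ is the remaining index. This gives $3\cdot3=9$ more types. The ten types with one layer correspond to the first three items in the list of strong $3$-gaps in \cite{stronggaps}. The other twelve are not strong: the sets $z_p$ in Claim 3 of Theorem~\ref{thetypes}, together with their complements, separate two of their ideals.

\section{An application}

It is stated in \cite{isolating} that any $k$ ideals of an analytic multiple gap remain a gap on some set that is orthogonal to all but $J(k)$ of the ideals, where $J(k)$ depends only on $k$. A bound of this sort holds when the $k$ ideals are layered. In general there is none, even for $k=2$.

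\begin{prop}
\mbox{}
\begin{enumerate}
\item If $k\geq1$ of the ideals of an analytic $n$-gap form a layered family, then they form a gap on a set that is orthogonal to all but at most $k^2$ of the $n$ ideals.
\item If $\Theta_\cK(0)$ and $\Theta_\cK(1)$ form a gap on $a\subset\Omega$, then all the $n$ ideals of $\Theta_\cK$ form a gap on $a$.
\end{enumerate}
\end{prop}

Proof: For (1), apply Theorem~\ref{canonical} to the map that Lemma~\ref{framed} gives for the $k$ ideals, and take the range of the resulting embedding. The function $f$ takes the $k$ given indices as values, and it has at most $|K_\bA|=\sum_j|A_j|^2\leq k^2$ values. For (2), apply Lemmas~\ref{kernelexists} and~\ref{kernelgap} to the inclusion of $a$ into $\Omega$.$\qed$

\end{document}
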